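\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\begin{center}
{\Large\bf Analytic Calculation of BR$(\overline B^0\to\Lambda_c^+\bar p)$ in the Heavy-Quark Expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract:\\
Existing PQCD predictions for $\overline B^0\to\Lambda_c^+\bar p$ are numerical sums of two-gluon diagrams and depend on infrared cutoffs. We treat the decay analytically for $m_b,m_c\gg\Lambda_{\rm QCD}$. We show that its amplitude is of order $(\Lambda_{\rm QCD}/m_b)^{5/2}$ relative to $\overline B^0\to D^+\pi^-$, and that $W$ emission and $W$ exchange enter at the same power. For positive helicity we sum all two-gluon diagrams of both topologies at leading power. The result is a four-term kernel whose convolution is finite without transverse momenta, Sudakov factors or cutoffs. It has a large strong phase and by itself gives a branching ratio of $3.9\times10^{-7}(\alpha_s/0.4)^4$. From a light-cone sum rule we also obtain closed forms for the amplitudes with one gluon and with none, which PQCD omits. Normalized to the $\Lambda_b\to p$ form factor, they bring the total to about $1.4\times10^{-5}$, an estimate uncertain by a factor of a few. The hard and soft mechanisms predict opposite signs for the $\Lambda_c$ polarization.

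\medskip
\noindent PACS numbers: 13.25.Hw, 12.38.Bx, 12.39.St

\section{Introduction}

To produce a baryon and an antibaryon, a $B$ meson must create a quark pair in addition to those from the weak vertex. Whether this happens at short or long distances is a basic question about baryonic $B$ decays. A good place to ask it is $\overline B^0\to\Lambda_c^+\bar p$, whose branching ratio is $(1.52\pm0.17)\times10^{-5}$ \cite{PDG}. Some predictions are collected in Table~\ref{old}.

He, Li, Li and Wang \cite{He} made the first perturbative QCD (PQCD) calculation. They kept the $W$-emission diagrams with two gluons and a leading-twist proton, and noted that the truncation of the Sudakov factor can change the rate by a factor of two. The most complete calculation is that of Zou, Li and Rui \cite{Zou}, who added $W$ exchange and higher-twist distribution amplitudes and found both to be important. They require the hard scale to exceed 1 GeV, and report that the rate and the asymmetries are sensitive to this requirement.

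\begin{table}[h]
\caption{BR$(\overline B^0\to\Lambda_c^+\bar p)$ in units of $10^{-5}$. The errors of Ref.~\cite{Zou} are added in quadrature.}\label{old}
\begin{tabular}{|c|c|c|c||c|}\hline
Sum rule \cite{CZ} & Pole model \cite{CY} & PQCD \cite{He} & PQCD \cite{Zou} & Experiment \cite{PDG}\\ \hline
40 & 1.1 & $2.3$--$5.1$ & $1.64^{+0.95}_{-0.65}$ & $1.52\pm0.17$\\ \hline
\end{tabular}
\end{table}

The decay is induced by
\begin{equation}
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\left[C_1(\bar cb)_{V-A}(\bar du)_{V-A}+C_2(\bar cu)_{V-A}(\bar db)_{V-A}\right].
\end{equation}
Let $H_\pm$ be the amplitude for both baryons to have helicity $\pm\frac12$, and let $p^*$ be their momentum. The width and the longitudinal $\Lambda_c$ polarization are
\begin{equation}
\Gamma=\frac{p^*}{8\pi m_B^2}\left(|H_+|^2+|H_-|^2\right),\qquad
\alpha=\frac{|H_+|^2-|H_-|^2}{|H_+|^2+|H_-|^2}.
\end{equation}

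We take $m_b,m_c\to\infty$ at fixed ratio and obtain three results that, to our knowledge, are new.
\begin{enumerate}
\item We find the power law of $H_\pm$ and identify the topologies and twists that contribute at leading power.
\item We sum the leading-power two-gluon diagrams for $H_+$ exactly, Eq.~(\ref{K}), and show that the amplitude, Eq.~(\ref{H2}), needs no infrared regulator.
\item We derive sum-rule expressions, Eqs.~(\ref{H0}) and (\ref{H1}), for the contributions of order $\alpha_s^0$ and $\alpha_s$. These are of lower order than every diagram in Refs.~\cite{He,Zou}.
\end{enumerate}
The advance is in analytic control. We do not reduce the numerical uncertainty of the total branching ratio.

Our methods come from other processes. The separation of scales is that of Mantry, Pirjol and Stewart for $\overline B^0\to D^0\pi^0$ \cite{MPS}, and the counting by boost invariance follows Beneke and Feldmann \cite{BF}. Related two-gluon kernels are known for the nucleon form factor \cite{LB,KV} and for $\Lambda_b\to\Lambda$ \cite{Wang}. The sum rule extends those for $B\to\pi$ \cite{DFH} and $\Lambda_b\to\Lambda$ \cite{FY}; see also Ref.~\cite{BKM} for $B\to p$. A soft contribution to the present decay was estimated long ago from three-point sum rules \cite{CZ}.

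Section II contains the calculation, Section III the numerical results and Section IV the discussion. Color factors, the sum rule and the integrals are worked out in the Appendices.

\section{Calculation of the hadronic matrix elements}

\subsection{Kinematics and fields}

In the $B$ rest frame let the antiproton, of momentum $p$, move along $+z$. With $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$, define
\begin{equation}
Q=\bar n\cdot p,\qquad \gamma=n\cdot p_{\Lambda_c}/m_{\Lambda_c}.
\end{equation}
In the limit considered, $Q\sim m_b$ and $\gamma$ is fixed. In $H_+$ the $\Lambda_c$ has $J_z=-\frac12$.

We write the $(\uparrow,\downarrow)$ components of the Weyl fields as $\psi_L=(\chi_L,\xi_L)$ and $\psi_R=(\xi_R,\chi_R)$. The $\xi$ are the large components for motion along $+z$. The field $\xi_L$ creates an antiquark with $J_z=+\frac12$, and $\xi_R$ creates one with $J_z=-\frac12$. A Fierz transformation of the $C_2$ term and the identity $\bar\sigma^\mu_{ab}\bar\sigma_{\mu\,cd}=2(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{cb})$ give
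\begin{equation}\label{Hc}
H_{\rm eff}=G\left[(c_\uparrow^\dagger b_\uparrow)(\xi_d^\dagger\xi_u)-(c_\downarrow^\dagger b_\uparrow)(\chi_d^\dagger\xi_u)-(c_\uparrow^\dagger b_\downarrow)(\xi_d^\dagger\chi_u)+(c_\downarrow^\dagger b_\downarrow)(\chi_d^\dagger\chi_u)\right].
\end{equation}
Here $G=4\sqrt2\,G_FV_{cb}V_{ud}^*$ and all fields are left-handed. The colors of $c_m^\dagger b_{m'}d_j^\dagger u_i$ are contracted with
\begin{equation}
{\cal C}=C_1\delta_{mm'}\delta_{ij}+C_2\delta_{mi}\delta_{m'j}.
\end{equation}

We use the gauge $\bar n\cdot A=0$ and set $A=n\cdot A$ and $\phi=-(A_1-iA_2)$. At zero transverse momentum the Lagrangian is
\begin{eqnarray}\label{L}
{\cal L}&=&\sum_{L,R}\left[\xi^\dagger(in\cdot\partial+gA)\xi+\chi^\dagger i\bar n\cdot\partial\chi\right]
+g\left(\chi_L^\dagger\phi\,\xi_L-\chi_R^\dagger\phi^\dagger\xi_R+{\rm h.c.}\right)\nonumber\\
&&-\,m\left(\chi_L^\dagger\xi_R+\xi_L^\dagger\chi_R+{\rm h.c.}\right)+\tfrac12|\partial\phi^a|^2+\tfrac18(\bar n\cdot\partial A^a)^2+\ldots
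\end{eqnarray}
The dots denote gluon self-couplings, and $m=0$ for $u$ and $d$.

\subsection{The power law}

We make the standard assumptions of soft-collinear effective theory and count powers up to logarithms. The antiproton constituents are collinear, while the light constituents of the $B$ and the $\Lambda_c$ are soft. The two groups are connected by lines of virtuality $Q\Lambda_{\rm QCD}$. At that scale the heavy quarks act only as color sources, so the dynamics is invariant under boosts along $z$ and under rotations of the light fields about $z$.

Assign boost weight $+1$ to $Q$ and $-1$ to a soft momentum $\omega=n\cdot k$. Then $\xi$ has weight $+\frac12$ and $\chi$ has weight $-\frac12$. Integrating out the scale $Q$ gives weak operators whose light part has dimension $D$ and weight $h$, with coefficients of order $Q^{3-D}$. Integrating out the scale $\sqrt{Q\Lambda_{\rm QCD}}$ turns the light part into a collinear operator of dimension $d_c$ and weight $s_c$, times a soft operator of dimension $d_s$ and weight $-s_s$. The coefficient is $Q^{-a}\omega^{-b}$, where dimensional analysis and boost invariance require
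\begin{equation}
a+b=d_c+d_s-D,\qquad a-b=s_c-s_s-h .
\end{equation}
The collinear matrix element scales as $Q^{s_c}$, and the normalization of the two heavy hadrons supplies one more power of $Q$. Hence
\begin{equation}\label{count}
H\sim Q^{\,4-D-a+s_c}=Q^{\,4-(\tau+t_c+t_s)/2},
\end{equation}
with twists $\tau=D-h$, $t_c=d_c-s_c$ and $t_s=d_s-s_s$. For $D^+\pi^-$ one has $(\tau,t_c,t_s)=(2,2,0)$ and $H\sim Q^2$. For $D^0\pi^0$ one has $(2,2,2)$ and $H\sim Q$, as found in Ref.~\cite{MPS}.

In our decay $\tau\ge2$. Baryon number requires three collinear and three soft light-quark fields, so $t_c,t_s\ge3$. The minimal case $(2,3,3)$ is forbidden, for the following reason. By flavor and chirality the only light operator with $\tau=2$ is $\xi_{dL}^\dagger\xi_{uL}$, which creates $J_z=0$. An operator with $t_c=t_s=3$ consists of three collinear $\xi$ and three soft $\chi^\dagger$. Chirality conservation groups these into pairs $\chi_L^\dagger\xi_L$, with $J_z=+1$, and $\chi_R^\dagger\xi_R$, with $J_z=-1$. Three such pairs cannot have $J_z=0$.

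The leading cases are therefore $(3,3,3)$, $(2,4,3)$ and $(2,3,4)$, and
\begin{equation}\label{law}
H_\pm\sim Q^{-1/2},\qquad
\frac{\Gamma(\overline B^0\to\Lambda_c^+\bar p)}{\Gamma(\overline B^0\to D^+\pi^-)}\sim\left(\frac{\Lambda_{\rm QCD}}{Q}\right)^5 .
\end{equation}
The explicit amplitudes below attain this power. Proton distribution amplitudes of twist four can contribute at leading power, while those of twist five and six cannot. Emission and exchange differ only in which soft $d$ field annihilates the spectator, so they have the same power.

Heavy-quark spin symmetry identifies the $\Lambda_c$ spin with the $c$ spin. The $\tau=2$ term of Eq.~(\ref{Hc}) contains $c_\uparrow^\dagger$ and so feeds only $H_-$. With a tree-level weak vertex, $H_+$ thus comes from the case $(3,3,3)$ alone and involves only leading-twist distributions.

\subsection{The two-gluon kernel for $H_+$}

There are three light-quark lines. Line $i$ ends in a collinear antiquark with $\bar n\cdot k=x_iQ$ and a soft quark with $n\cdot k=\omega_i$, where $x_1+x_2+x_3=1$. All momenta are outgoing, so the spectator has $\omega<0$. The other momentum components raise the twist and are dropped. Line 1 passes through the weak vertex and is left-handed. For antiproton helicity $+\frac12$, one of the others is right-handed (line 2) and one is left-handed (line 3). We abbreviate $x_{ij}=x_i+x_j$ and $\omega_{ij}=\omega_i+\omega_j+i0$.

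\medskip\noindent{\it Heavy lines.}
A gluon attached to a heavy line raises $\tau$ by one if it is transverse and by two if it is $A$. Apart from the second term of Eq.~(\ref{Hc}), the only candidate with $\tau=3$ is therefore the first term, with a transverse gluon that flips the $c$ spin. Let $K$ be the momentum of the virtual $c$ quark. Its field equations from Eq.~(\ref{L}) are
\begin{equation}
\bar n\cdot K\,\chi_L^\dagger-m_c\,\xi_R^\dagger=-g\,\xi_L^\dagger\phi^\dagger,\qquad
n\cdot K\,\xi_R^\dagger-m_c\,\chi_L^\dagger=g\,\chi_R^\dagger\phi^\dagger .
\end{equation}
Since $c_\uparrow=\chi_L$, they give
\begin{equation}
c_\uparrow^\dagger=-g\,\frac{n\cdot K\,\xi_L^\dagger-m_c\chi_R^\dagger}{K^2-m_c^2}\,\phi^\dagger .
\end{equation}
The external quark obeys $n\cdot p_c\,\xi_L^\dagger=m_c\chi_R^\dagger$, and $n\cdot K=n\cdot p_c+\omega_3$. The numerator is thus of order $\omega_3$ instead of $m_c$. Diagrams with a gluon on a heavy line drop out at leading power in this gauge, and only $-G(c_\downarrow^\dagger b_\uparrow)(\chi_d^\dagger\xi_u)$ remains.

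\medskip\noindent{\it Light lines.}
The sum of tree diagrams is generated by iterating the field equations. For fields proportional to $e^{ikx}$ these are
\begin{eqnarray}\label{eom}
&\bar n\cdot k\,\chi_L=g\phi\,\xi_L,\qquad &n\cdot k\,\xi_L=g(A\xi_L+\phi^\dagger\chi_L),\nonumber\\
&\bar n\cdot k\,\chi_L^\dagger=-g\,\xi_L^\dagger\phi^\dagger,\qquad &n\cdot k\,\xi_L^\dagger=-g(\xi_L^\dagger A+\chi_L^\dagger\phi),
\end{eqnarray}
with $\phi\leftrightarrow-\phi^\dagger$ for right-handed fields. The gluon fields are
\begin{equation}\label{glu}
\phi^a=-\frac{2g\,j_2^a}{Qx_2\omega_2},\qquad
\phi^{\dagger a}=-\frac{2g\,j_3^a}{Qx_3\omega_3},\qquad
A^a=-\frac{4g\,J^a}{(\bar n\cdot k)^2}.
\end{equation}
Here $j_2^a=-\chi_2^\dagger T^a\xi_2$ and $j_3^a=\chi_3^\dagger T^a\xi_3$, and $J^a$ is $\sum\xi^\dagger T^a\xi$ plus the color current of $\phi$. We write $j_2$ and $j_3$ for the same bilinears without $T^a$.

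A transverse gluon converts $\chi$ into $\xi$ and conversely, and the external fields are $\chi^\dagger$ and $\xi$. Each leg of $\chi_d^\dagger\xi_u$ must therefore absorb an even number of transverse gluons. Moreover, $A$ does not couple to $\chi$. This leaves three cases. In evaluating them we use the fact that the three antiquarks form a color singlet, on which $T_i\cdot T_j=-\frac23$ for $i\ne j$.

(a) Both gluons attach to the $u$ leg:
\begin{equation}
\xi_u\to\frac{g^2\phi^\dagger\phi\,\xi_1}{Qx_{12}\,\omega_{23}}
=\frac{16g^4}{9Q^3}\,\frac{\xi_1\,j_2j_3}{x_2x_3x_{12}\,\omega_2\omega_3\omega_{23}} .
\end{equation}

(b) The field $A$ attaches to the $u$ leg. The gluonic part of $J^a$ has color factor $f^{abc}T_1^aT_2^bT_3^c\propto[T_1\cdot T_2,T_2\cdot T_3]$, which vanishes on the singlet. Line 3 contributes $J^a=2g^2(\chi_3^\dagger T^bT^a\xi_3)j_2^b/(Qx_2\omega_2\omega_{23})$, and line 2 contributes the analogous term. Thus
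\begin{equation}
\xi_u\to\frac{gA\,\xi_1}{\omega_{23}}
=-\frac{16g^4}{9Q^3}\,\frac{2\,\xi_1\,j_2j_3}{x_{23}^2\,\omega_{23}^2}\left(\frac1{x_2\omega_2}+\frac1{x_3\omega_3}\right).
\end{equation}

(c) Both gluons attach to the $d$ leg:
\begin{equation}
\chi_d^\dagger\to\frac{g^2\chi_1^\dagger\phi\,\phi^\dagger}{Qx_{23}\,\omega_{12}}
=\frac{4g^4}{Q^3}\,\frac{\chi_1^\dagger T^bT^a\;j_2^bj_3^a}{x_2x_3x_{23}\,\omega_2\omega_3\omega_{12}} .
\end{equation}

The sum of all diagrams, for both topologies and any $m_c/m_b$, is therefore
\begin{equation}\label{match}
\chi_{d,j}^\dagger\,\xi_{u,i}\to\frac{16g^4}{9Q^3}\left[K_A\,\chi_{1,j}^\dagger\,\xi_{1,i}\,j_2j_3+\tfrac94K_B\,(\chi_1^\dagger T^bT^a)_j\,\xi_{1,i}\,j_2^bj_3^a\right],
\end{equation}
with
\begin{equation}\label{K}
K_A=\frac1{x_2x_3x_{12}\,\omega_2\omega_3\omega_{23}}-\frac2{x_{23}^2\,\omega_{23}^2}\left(\frac1{x_2\omega_2}+\frac1{x_3\omega_3}\right),\qquad
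K_B=\frac1{x_2x_3x_{23}\,\omega_2\omega_3\omega_{12}} .
\end{equation}

As a check, contract Eq.~(\ref{match}) with $\delta_{ij}$. The kernel becomes $K_A+K_B$, which is symmetric under $x\leftrightarrow\omega$ although our gauge treats the two differently. For $\sum\omega_i=1$ it equals, up to the overall sign convention, the kernel $T_1(x,\omega)+T_1(\omega,x)$ of the nucleon form factor \cite{LB}. This must be so, because the color-singlet operator is a transverse current.

\subsection{Distribution amplitudes and the two-gluon amplitude}

Equation~(\ref{match}) involves no hadronic model. To take its matrix element we write the soft matrix element as a product of $B$ and $\Lambda_c$ distribution amplitudes. This is an approximation, and it is also made in Refs.~\cite{He,Zou}.

In our components the standard definitions \cite{GN,BBG,RQCD} read, up to the phases of the states,
\begin{eqnarray}\label{DA}
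\langle0|\chi_{dL,i}^\dagger\,b_{\uparrow j}|\overline B^0\rangle&=&\tfrac13\delta_{ij}F_B\,\phi_+,\qquad
\langle0|\xi_{dR,i}^\dagger\,b_{\uparrow j}|\overline B^0\rangle=-\tfrac13\delta_{ij}F_B\,\phi_-,\nonumber\\
\langle\Lambda_c(J_z=s)|c_{s,i}^\dagger d_j^\dagger u_k^\dagger|0\rangle&=&\pm\tfrac16\epsilon_{ijk}F_\Lambda\,\gamma^{s+1/2}\gamma^{(n_\chi-n_\xi)/2}\,\psi,\nonumber\\
\langle\bar p(+)|\xi_{uL}^i(x_1)\xi_{dL}^j(x_3)\xi_{uR}^k(x_2)|0\rangle&=&\tfrac16\epsilon_{ijk}F_N\,\varphi(x_1,x_2,x_3).
\end{eqnarray}
The constants are
\begin{equation}
F_B=\tfrac14f_Bm_B,\qquad F_\Lambda=\tfrac14f_\Lambda\sqrt{m_{\Lambda_c}/\gamma},\qquad F_N=\tfrac14f_NQ^{3/2},
\end{equation}
and we set ${\cal N}=GF_BF_\Lambda F_N$. In the $\Lambda_c$ matrix element the sign is $+$ for $d_\uparrow u_\downarrow$ and $-$ for $d_\downarrow u_\uparrow$. The numbers $n_\chi$ and $n_\xi$ count the light fields of each type, and the two couplings of Ref.~\cite{BBG} are taken equal. For two $\chi$ fields, $\psi$ is the symmetric leading-twist function $\psi_2$. All distributions are normalized to one in the variables $x_i$ or $|n\cdot k|$. By isospin, the proton matrix element of $\xi_{uL}\xi_{uL}\xi_{dR}$ has $-(\varphi+\varphi')$ in place of $\varphi$, where $\varphi'=\varphi(x_3,x_2,x_1)$.

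In emission the spectator is on line 3, so lines $(3,2)$ have flavors $(d,u)$. In exchange it is on line 1, and the assignments $(d,u)$ and $(u,d)$ add to $2\varphi+\varphi'$. With the color factors of Appendix A we obtain
\begin{equation}\label{H2}
H_+^{(2)}={\cal N}\,\frac{8\gamma\,(4\pi\alpha_s)^2}{81\,Q^3}\left(\Sigma_{\rm em}+\Sigma_{\rm ex}\right),
\end{equation}
where the superscript counts gluons and
\begin{eqnarray}
\Sigma_{\rm em}&=&\int[dx]\,d^3\omega\;\varphi\;\phi_+(-\omega_3)\,\psi_2(\omega_1,\omega_2)\left[(C_1-C_2)K_A+(C_1+2C_2)K_B\right],\\
\Sigma_{\rm ex}&=&\int[dx]\,d^3\omega\;(2\varphi+\varphi')\,\phi_+(-\omega_1)\,\psi_2(\omega_2,\omega_3)\left[(C_1+3C_2)K_A+(C_1-\tfrac34C_2)K_B\right].
\end{eqnarray}
The $K_B$ term of the exchange amplitude is not color suppressed.

These integrals converge for the standard endpoint behavior, in which $\varphi/(x_1x_2x_3)$ is bounded and $\phi_+/\omega$ and $\psi_2/(\omega\omega')$ are smooth and decay at infinity. Indeed, each $x$ factor in Eq.~(\ref{K}), multiplied by $x_1x_2x_3$, is at most $1/x_{23}$, which is integrable. Each $\omega$ factor, multiplied by $\omega_1\omega_2\omega_3$, is at worst of degree $-1$ in two variables and is integrable at the origin. The remaining poles, at $\omega_{23}=0$ in emission and $\omega_{12}=0$ in exchange, lie in the interior of the domain and are not pinched. They produce a strong phase.

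For an explicit result we use the exponential models \cite{GN,Bell}. In these, each soft $\chi$ has distribution $\omega e^{-\omega/l}/l^2$ and each soft $\xi$ has $e^{-\omega/l}/l$. The scale is $l=\lambda_B$ for the $B$ meson and $l=\sigma\equiv\gamma\omega_0$ for the $\Lambda_c$. Appendix C then gives
\begin{eqnarray}
\Sigma_{\rm em}&=&\frac{C_1-C_2}{\lambda_B\sigma}\left[2\,\frac{N_2(1+\lambda_B\ell)-N_3(1-\sigma\ell)}{\lambda_B+\sigma}-N_1\ell\right]-(C_1+2C_2)\frac{N_2+N_3}{2\lambda_B\sigma^2},\label{Sem}\\
\Sigma_{\rm ex}&=&(C_1+3C_2)\frac{\bar N_1-\bar N_2-\bar N_3}{\sigma^3}+(C_1-\tfrac34C_2)\frac{(\bar N_2+\bar N_3)(\sigma\ell-1)}{\sigma^2(\lambda_B+\sigma)},\label{Sex}
\end{eqnarray}
where
\begin{equation}
\ell=\frac{\ln(\sigma/\lambda_B)-i\pi}{\lambda_B+\sigma},\qquad
N_1=\int\frac{[dx]\,\varphi}{x_2x_3x_{12}},\qquad N_k=\int\frac{[dx]\,\varphi}{x_k\,x_{23}^2}\quad(k=2,3).
\end{equation}
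The $\bar N_k$ are the same moments of $2\varphi+\varphi'$.

\subsection{Amplitudes with fewer gluons}

A soft antiquark can also enter the antiproton directly, without absorbing a hard gluon. We estimate such terms by interpolating the antiproton with its leading-twist current and using quark--hadron duality. They therefore have the accuracy of a leading-order sum rule.

Appendix B shows that the Borel parameter and the continuum threshold can be eliminated in favor of $f_N$ at large $Q$. Each soft antiquark then costs a factor
\begin{equation}
\kappa=16\pi^2/Q^2
\end{equation}
times the value of its distribution at $\omega=0$. In the exponential models the amplitudes with no gluon are
\begin{equation}\label{H0}
H_+^{(0)}=20{\cal N}\kappa^2\left[\frac{2(C_1-C_2)}{3\lambda_B\sigma}+\frac{C_1+3C_2}{\gamma\sigma^2}\right],\qquad
H_-^{(0)}=-20{\cal N}\kappa^2\,\frac{C_1-C_2}{3\lambda_B\sigma}.
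\end{equation}
The term with $C_1+3C_2$ is exchange and the others are emission. With one gluon, only negative helicity survives at leading power:
\begin{equation}\label{H1}
H_-^{(1)}=20{\cal N}\kappa\;\frac{4\pi\alpha_s\,\gamma^2\,(C_1-C_2)}{9\,Q\,\lambda_B\sigma^2}.
\end{equation}

Since ${\cal N}\sim Q^{5/2}$, both $H_-^{(1)}$ and $H_+^{(2)}$ scale as $Q^{-1/2}$, in agreement with Eq.~(\ref{law}). The leading-power amplitude thus starts at order $\alpha_s$, one order before the PQCD diagrams. The amplitudes $H_\pm^{(0)}$ are suppressed by one power of $Q$ but carry no power of $\alpha_s$.

\section{Numerical results}

All numbers below follow by substitution into the closed forms. The physical masses give $p^*=2.021$ GeV, $Q=4.250$ GeV and $\gamma=2.219$. With $\tau_B=1.517$ ps,
\begin{equation}
{\rm BR}=6.65\times10^{9}\,{\rm GeV}^{-2}\left(|H_+|^2+|H_-|^2\right).
\end{equation}
We take $|V_{cb}V_{ud}|=0.040$ and, as in Ref.~\cite{He}, $C_1=1.12$, $C_2=-0.27$ and $f_B=0.19$ GeV. We choose $\lambda_B=0.40$ GeV and $\alpha_s=0.4$. For the heavy baryon we use $f_\Lambda=0.030$ GeV$^3$ \cite{BBG} and $\omega_0=0.28$ GeV \cite{WS}. The proton distribution amplitude is
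\begin{equation}\label{phiN}
\varphi=120x_1x_2x_3\left[1+a_1(x_1-x_3)+a_2(1-3x_2)\right].
\end{equation}
The lattice results at 2 GeV \cite{RQCD} correspond to $f_N=3.54\times10^{-3}$ GeV$^2$, $a_1=1.08$ and $a_2=0.233$. Evolution between the scales is neglected. These inputs give ${\cal N}=3.91\times10^{-11}$ GeV$^7$ and $\sigma=0.621$ GeV.

\medskip\noindent{\it The hard amplitude.}
The moments are $N_{1,2,3}=35.9,\ 49.1,\ 50.3$, and Eqs.~(\ref{Sem}) and (\ref{Sex}) give
\begin{equation}
\Sigma_{\rm em}=(-47-1097\,i)\ {\rm GeV}^{-3},\qquad \Sigma_{\rm ex}=(-745-1496\,i)\ {\rm GeV}^{-3}.
\end{equation}
Both are mainly absorptive. Exchange is the larger, and the two add constructively. The destructive interference reported in Ref.~\cite{Zou} refers to a different quantity, which includes both helicities and higher twists. The hard amplitude alone yields
\begin{equation}\label{BRh}
{\rm BR}_+^{\rm hard}=3.9\times10^{-7}\left(\frac{\alpha_s}{0.4}\right)^4 .
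\end{equation}
To test the sensitivity to the inputs, we insert into the same formulas the baryon parameters of Ref.~\cite{Zou}. In our notation they are $f_N=5.3\times10^{-3}$ GeV$^2$, $a_1=3.62$, $a_2=1.45$, $f_\Lambda=0.022$ GeV$^3$ and $\omega_0=0.4$ GeV. The coefficient in Eq.~(\ref{BRh}) becomes $4.5\times10^{-7}$. With either set, reaching the measured rate would require $\alpha_s\simeq1$.

\medskip\noindent{\it The soft amplitudes.}
Tree-level sum rules of this type overestimate form factors when expanded at large $Q$ \cite{FY,WS}. Used as it stands, Eq.~(\ref{H0}) gives ${\rm BR}\simeq5\times10^{-4}$, close to the result of Ref.~\cite{CZ}. The same approximation gives, for the $\Lambda_b\to p$ form factor at $q^2=0$,
\begin{equation}\label{xi}
F_{\Lambda_b\to p}=\frac{960\pi^4f_Nf_\Lambda}{m_{\Lambda_b}^3\omega_0^2}=0.71,
\end{equation}
whereas the finite-mass calculation of Ref.~\cite{KKMW} gives $0.14\pm0.03$.

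We therefore replace $\kappa$ by $\rho\kappa$ and fix $\rho$ from this form factor, which is proportional to $\kappa^2$. This gives $\rho=0.443$. That $\rho$ is the same in both processes is a modeling assumption. It has some support from $B\to\pi$, where there is one soft parton. There the analogous formula $4\pi^2f_\pi f_B/(m_B\lambda_B)=0.46$ exceeds the accepted value of about $0.25$ by a similar factor. No data on baryonic $B$ decays are used. The amplitudes are listed in Table~\ref{amps}.

\begin{table}[h]
\caption{Amplitudes for $\rho=0.443$, and the branching ratio that each would give alone.}\label{amps}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $H_+^{(0)}$ & $H_-^{(0)}$ & $H_-^{(1)}$ & $H_+^{(2)}$\\ \hline
Scaling & $Q^{-3/2}$ & $Q^{-3/2}$ & $\alpha_sQ^{-1/2}$ & $\alpha_s^2Q^{-1/2}$\\ \hline
Amplitude ($10^{-8}$ GeV) & $4.80$ & $-2.19$ & $1.76$ & $-0.22-0.73\,i$\\ \hline
BR ($10^{-5}$) & $1.5$ & $0.32$ & $0.21$ & $0.039$\\ \hline
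\end{tabular}
\end{table}

Adding them gives
\begin{equation}\label{BRt}
{\rm BR}(\overline B^0\to\Lambda_c^+\bar p)\simeq\left(1.4\;^{+0.7}_{-0.6}\;{}^{+0.5}_{-0.3}\pm0.4\right)\times10^{-5}.
\end{equation}
The errors come from $F_{\Lambda_b\to p}$, from a shift of $\pm0.06$ GeV in $\lambda_B$, and from a shift of $\pm0.04$ GeV in $\omega_0$. The polarization is $\alpha=+0.98$, or $+0.64$ if $H_-^{(1)}$ is left out.

The systematic error is larger than these parametric ones. At a typical invariant mass $s\simeq1.2$ GeV$^2$, finite-$Q$ effects multiply the $\Lambda_b\to p$ spectral density by $e^{-s/(m_{\Lambda_b}\omega_0)}\simeq0.5$. For our emission term the factor is $1-\frac{s}{2Q}(\lambda_B^{-1}-\sigma^{-1})\simeq0.9$. If this difference is taken literally, the soft amplitude doubles. Equation~(\ref{BRt}) shows that the soft terms have the size needed to explain the data, but its closeness to the measured central value is not significant.

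\section{Discussions and conclusions}

We have found the heavy-quark scaling of $\overline B^0\to\Lambda_c^+\bar p$. A mismatch of angular momentum removes the naively leading term. As a result the twist-four proton amplitudes are not power corrections, and neither is $W$ exchange. This gives a parametric reason for the importance of both in Ref.~\cite{Zou}, and shows that the calculation of Ref.~\cite{He} is incomplete already at leading power.

For positive helicity, the two-gluon diagrams reduce to the kernel (\ref{K}). Its convolution is finite, so neither the Sudakov truncation of Ref.~\cite{He} nor the scale cut of Ref.~\cite{Zou} is needed to define it.

This leads to a direct test. If leading-power two-gluon exchange dominated the decay, Eq.~(\ref{BRh}) and the measured rate would imply
\begin{equation}
\alpha=\frac{2\,{\rm BR}_+^{\rm hard}}{{\rm BR}_{\rm exp}}-1=-0.95\quad(\alpha_s=0.4),\qquad -0.87\quad(\alpha_s=0.5).
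\end{equation}
Our estimate of the soft terms gives a positive $\alpha$ instead. The sign of the $\Lambda_c$ polarization, which is accessible through its weak decay, therefore distinguishes the two mechanisms.

Several things remain open. We have not computed the two-gluon correction to $H_-^{(1)}$, which should contain endpoint logarithms like those of the Pauli form factor \cite{BJY}. One-loop corrections to the weak vertex can add to $H_+$ a term of order $\alpha_s(m_b)H_-$. We have shown convergence only at tree level, and higher orders may be more singular, as argued for the nucleon form factor \cite{KV}. Finally, soft gluon exchange between the $B$ and the $\Lambda_c$ is neglected here, as it is in PQCD.

\bigskip\noindent{\bf Appendix A: Color and ordering factors}\medskip

After the antiproton is projected out, every contribution is a multiple of an operator
\begin{equation}
O[W;q_1q_3q_2]=-\,c_m^\dagger b_{m'}\,{\cal C}\,W^{ij}_{pqr}\;q_{1,p}^\dagger\,q_{3,q}^\dagger\,q_{2,r}^\dagger ,
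\end{equation}
where $W$ is one of
\begin{equation}
W_0=\delta_{pj}\epsilon_{iqr},\qquad W_1=T^b_{pj}T^b_{rk}\epsilon_{iqk},\qquad W_2=(T^bT^a)_{pj}T^a_{qk}T^b_{rl}\epsilon_{ikl}.
\end{equation}
For exchange, the fields and the explicit minus sign reorder to $+(q_1^\dagger b)(c^\dagger q_3^\dagger q_2^\dagger)$, and Eq.~(\ref{DA}) supplies $\delta_{pm'}\epsilon_{mqr}/18$. For emission they reorder to $-(q_3^\dagger b)(c^\dagger q_1^\dagger q_2^\dagger)$, with $\delta_{qm'}\epsilon_{mpr}/18$. Using $T^a_{ik}T^a_{jl}\epsilon_{klm}=-\frac23\epsilon_{ijm}$, $T^aT^a=\frac43$ and ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$, the total factors are
\begin{equation}\label{col}
\begin{array}{c|ccc}
 & W_0 & W_1 & W_2\\ \hline
\text{emission} & \frac13(C_1-C_2) & -\frac29(C_1-C_2) & \frac4{27}(C_1+2C_2)\\[2pt]
\text{exchange} & \frac13(C_1+3C_2) & -\frac29C_1 & \frac4{27}(C_1-\frac34C_2)
\end{array}
\end{equation}
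The emission combinations $C_1-C_2$ and $C_1+2C_2$ agree with those of diagrams (a25) and (a18) of Ref.~\cite{He}.

In the two-gluon case there are three minus signs. One comes from Eq.~(\ref{Hc}), one from $j_2$, and one from moving the $\xi$ fields to the right. Together they give the sign in the definition of $O$. For the flavor assignment $(d,u)$, Eq.~(\ref{match}) becomes
\begin{equation}
G\,\frac{16g^4}{9Q^3}\,\frac{F_N\varphi}{6}\;O\!\left[K_AW_0+\tfrac94K_BW_2;\ \chi_{dL}\chi_{dL}\chi_{uR}\right].
\end{equation}
For $(u,d)$ one replaces $\varphi$ by $-(\varphi+\varphi')$, and the $\Lambda_c$ matrix element changes sign. Equation~(\ref{H2}) follows.

\bigskip\noindent{\bf Appendix B: The sum rule}\medskip

The current
\begin{equation}
\eta=\epsilon_{ijk}\left(\xi_{uL}^i\xi_{dL}^j\xi_{uR}^k-\xi_{uL}^i\xi_{uL}^j\xi_{dR}^k\right)
\end{equation}
has $\langle\bar p(+)|\eta|0\rangle=3F_N$. For negative helicity we exchange $L$ and $R$. Contracting $\eta^\dagger$ with three fields gives $w\,\epsilon_{ijk}$, where $w=1$ if the field of minority chirality is $u$ and $w=-2$ if it is $d$.

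Consider the correlator of $\eta^\dagger$ and $H_{\rm eff}$ between the $B$ and the $\Lambda_c$, as a function of $s=p^2$ at fixed $Q$. The antiproton contributes $3F_NH_\pm\,\delta(s-m_p^2)$ to its spectral density. On the partonic side, let $k$ fields of $\eta^\dagger$ be contracted. The others are soft and bring in a total momentum $\omega$. Massless phase space gives the densities
\begin{equation}
Q\,\delta(s-Q\omega),\qquad \frac{Q^2}{16\pi^2}\,\theta(s-Q\omega)\int[dx]\,x_1x_2,\qquad \frac{Q^3s}{(16\pi^2)^2}\int[dx]\,x_1x_2x_3
\end{equation}
for $k=1,2,3$.

For $s\ll Q\Lambda_{\rm QCD}$ only the soft distributions at the origin matter, and integrating over the soft momenta gives $s/Q^{3-k}$. The dispersion relation is written with the heavy baryon crossed to the initial state and is then continued to physical kinematics, in the manner of Ref.~\cite{Kh}. At this order the continuation $\sigma\to-\sigma$ only supplies a sign. Each soft field contributes the jump of its distribution at $\omega=0$, which is $1/\lambda_B$ for the spectator and $-1/\sigma$ for a quark of the $\Lambda_c$.

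All three densities are now linear in $s$. After Borel transformation and continuum subtraction they are proportional to the same integral $I=\int_0^{s_0}ds\,s\,e^{(m_p^2-s)/M^2}$. The leading-order two-point sum rule for $\eta$, without condensates, reads
\begin{equation}
9F_N^2=\frac{18}{120}\,\frac{Q^3I}{(16\pi^2)^2}.
\end{equation}
Eliminating $I$, we find that the antiproton is represented by the weight
\begin{equation}\label{rule}
20F_N\,w\,\epsilon_{ijl}\;\kappa^{3-k}\int[dx]\,x_1\cdots x_k .
\end{equation}
For $k=3$ this is Eq.~(\ref{DA}) with the asymptotic $\varphi$, which checks the normalization. Moving $\eta^\dagger$ past the heavy and soft fields of the weak operator gives $k=2$ a minus sign relative to $k=1$ and $k=3$.

For $k=1$ the field $\xi_u$ in Eq.~(\ref{Hc}) is contracted directly. The second and first terms of that equation give, respectively,
\begin{eqnarray}
H_+^{(0)}&=&20GF_N\kappa^2\left\langle2\,O[W_0;\chi_{dL}\xi_{dR}\xi_{uL}]-O[W_0;\chi_{dL}\xi_{uR}\xi_{dL}]\right\rangle,\\
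H_-^{(0)}&=&20GF_N\kappa^2\left\langle O[W_0;\xi_{dL}\xi_{dR}\xi_{uR}]\right\rangle .
\end{eqnarray}
In each operator the last two fields are at the endpoint. There is no exchange term in $H_-^{(0)}$, because $\xi_{dL}^\dagger b_\uparrow$ has $J_z\neq0$. Equations~(\ref{DA}) and (\ref{col}) then give Eq.~(\ref{H0}).

For $k=2$ the lowest twist requires the $\tau=2$ operator and two soft $\chi^\dagger$ fields. Equations~(\ref{eom}) and (\ref{glu}) give the single term $\xi_d^\dagger\to2g^2\chi_1^\dagger T^bj_2^b/(Qx_2\omega_2\omega_{12})$. The $x$ integral equals $\frac12$, so
\begin{equation}
H_-^{(1)}=20GF_N\kappa\,\frac{g^2}{Q}\left\langle\frac{O[W_1;\chi_{dL}\xi_{dR}\chi_{uR}]+O[W_1;\chi_{dL}\xi_{uR}\chi_{dR}]}{\omega_2\,\omega_{12}}\right\rangle ,
\end{equation}
with the $\xi$ field at the endpoint. The two exchange terms cancel because the $\Lambda_c$ is antisymmetric in flavor. In the emission term $\langle1/(\omega_2\omega_{12})\rangle=1/(2\sigma^2)$, which gives Eq.~(\ref{H1}).

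Applied to $\Lambda_b\to p$, Eq.~(\ref{rule}) gives $\sqrt Q\,F_{\Lambda_b\to p}=20F_N\kappa^2\cdot3f_\Lambda/(4\omega_0^2)$ with $Q=m_{\Lambda_b}$, which is Eq.~(\ref{xi}). In terms of $I$ this is $F_{\Lambda_b\to p}=f_\Lambda I/(f_NQ^3\omega_0^2)$, the proton version of Eq.~(3.21) of Ref.~\cite{FY}.

\bigskip\noindent{\bf Appendix C: Integrals}\medskip

For the distribution $\omega e^{-\omega/l}/l^2$ one has $\langle e^{-t\omega}\rangle=(1+lt)^{-2}$ and $\langle e^{-t\omega}/\omega\rangle=[l(1+lt)]^{-1}$. Let $\omega$ and $\omega'$ have scales $l$ and $l'$, and define
\begin{equation}
\ell(l,l')=\int_0^\infty\frac{dt}{(1+lt)(1+l't)}=\frac{\ln(l/l')}{l-l'}.
\end{equation}
Writing the denominators as Laplace integrals gives
\begin{equation}
\left\langle\frac1{\omega\omega'(\omega+\omega')}\right\rangle=\frac{\ell}{ll'},\qquad
\left\langle\frac1{\omega(\omega+\omega')^2}\right\rangle=\frac{1/l'-\ell}{l(l-l')},\qquad
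\left\langle\frac1{\omega(\omega+\omega')}\right\rangle=\frac{l\ell-1}{l(l-l')}.
\end{equation}
For $l=l'=\sigma$ these equal $1/\sigma^3$, $1/(2\sigma^3)$ and $1/(2\sigma^2)$. For the spectator the scale is $-\lambda_B+i0$. Inserting them into Eq.~(\ref{K}), together with $\langle1/\omega\rangle=1/l$ and $1/(x_2x_3x_{23})=(1/x_2+1/x_3)/x_{23}^2$, gives Eqs.~(\ref{Sem}) and (\ref{Sex}).

For the distribution (\ref{phiN}) the moments are
\begin{equation}
N_1=30\left(1+\tfrac19a_1+\tfrac13a_2\right),\quad
N_2=30\left(1+\tfrac49a_1+\tfrac23a_2\right),\quad
N_3=30\left(1+\tfrac59a_1+\tfrac13a_2\right),
\end{equation}
and $\bar N_k(a_1,a_2)=3N_k(a_1/3,a_2)$.

\end{document}
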